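\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\YB}{\mathfrak{YB}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Homotopy Yang--Baxter operators]{Homotopy Yang--Baxter operators: minimal model and $L_\infty$-structure from rigid line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The substitution $R=1+\lambda r$ turns the quantum Yang--Baxter equation into the classical one, which is quadratic, plus a cubic term of weight $\lambda$. Homotopy versions of the classical equation are known. For the quantum equation, Eisermann constructed a deformation complex in 2005. We find an $L_\infty$-structure on this complex whose Maurer--Cartan elements are the Yang--Baxter operators, and the minimal model from which it comes. The model has one generator in each arity $n\geqslant2$. Its differential is a sum, with coefficients $\pm1$, over the rigid arrangements of $n$ lines with prescribed slopes. This defines homotopy Yang--Baxter operators of any weight. The same formula gives $L_\infty$-algebras for the tetrahedron equation and for all higher simplex equations.
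\end{abstract}

\subjclass[2020]{16T25, 18M85, 18M70, 20F36, 52C35}
\keywords{Yang--Baxter equation, deformation, minimal model, $L_\infty$-algebra, PROP, Artin monoid, fiber zonotope}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a closed formula for a minimal model of the PROP of Yang--Baxter operators, and hence for the $L_\infty$-algebra that governs their deformations.

\subsection{Yang--Baxter operators with weight}\

A \textbf{Yang--Baxter operator} on a vector space $V$ is a map $R\in\End(V\ot V)$, not necessarily invertible, such that
\begin{equation}\label{eq:yb}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\end{equation}
Equivalently, $\sigma=\tau R$ satisfies the braid relation, where $\tau$ is the flip. For a scalar $\lambda$, we call $r$ a \textbf{Yang--Baxter operator of weight $\lambda$} if
\begin{equation}\label{eq:ybw}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]+\lambda\,(r_{12}r_{13}r_{23}-r_{23}r_{13}r_{12})=0.
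\end{equation}
Weight zero is the classical Yang--Baxter equation. For $\lambda\neq0$, Eq.~\eqref{eq:ybw} is Eq.~\eqref{eq:yb} for $R=1+\lambda r$.

These equations lie at the base of integrable lattice models, quantum groups and quantum link invariants. Eq.~\eqref{eq:yb} is the case $d=2$ of the $d$-simplex equation, whose next case is Zamolodchikov's tetrahedron equation.

\subsection{Cohomology and deformations of Yang--Baxter operators}\

In weight zero the quadratic theory applies. The associated quadratic algebras are Koszul \cite{BEER,Lee}, and homotopy versions of the classical equation were introduced in \cite{Sch,BV,LST}. Bashkirov and Voronov \cite{BV} proposed to carry the basic notions of the theory of quantum groups over to the homotopy setting.

In nonzero weight, Eisermann \cite{Ei1,Ei2} attached to each invertible $R$ a cochain complex whose second cohomology classifies infinitesimal deformations. Cohomology theories for set-theoretic solutions of the simplex equations were developed in \cite{KST}. The first coherence law for the braid relation is the tetrahedron equation \cite{KV}. Coherent presentations of braid monoids, which stop at that law, are given in \cite{De,GGM}, and resolutions of the trivial module in all degrees are given in \cite{Sq,DL}.

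The following problem remains.

\begin{quote}
Find all higher homotopies of the quantum Yang--Baxter equation, and an $L_\infty$-structure on Eisermann's complex whose Maurer--Cartan equation is Eq.~\eqref{eq:yb}.
\end{quote}

General theory attaches an $L_\infty$-algebra to any quasi-free resolution of a PROP \cite{Ma,MV}, but it does not say what the resolution is. To our knowledge, neither the resolution nor the brackets have been determined before. We determine both (Theorems~\ref{thm:linf} and~\ref{thm:model}).

\subsection{Method and outline}\

Our goals and layout follow those of Chen, Guo, Wang and Zhou \cite{CGWZ}, who treated differential algebras of nonzero weight, where a quadratic identity also acquires a cubic term. There one keeps the generators suggested by the known cochain complex, and lets the new terms become higher decomposition maps of a Koszul dual \emph{homotopy} cooperad. One then proves that the cobar construction is the minimal model and reads off the brackets.

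Two ingredients are needed for Eq.~\eqref{eq:ybw}. The first is a source for the decomposition maps. We take them from the facets of the fiber zonotopes of Billera and Sturmfels \cite{BS}, whose normal fans are the discriminantal arrangements of Manin and Schechtman \cite{MS}. That polytopes whose faces factor into smaller ones produce $L_\infty$-algebras is an idea from the work of Kapranov, Kontsevich and Soibelman on secondary polytopes \cite{KKS}. To get a PROP, the polytope attached to $k$ of the $n$ lines must moreover depend only on $k$. We arrange this by a lexicographic choice of slopes.

The second concerns acyclicity. In \cite{CGWZ} it is proved by contracting along a distinguished ``effective'' divisor of each monomial. This does not transfer directly, since already the monoid of positive braids on three strands has no finite complete rewriting system on its standard generators \cite{KN}. We contract two Koszul-type complexes instead, and compare the results.

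In \S\ref{sec:linf} we recall the cochain complex, state the $L_\infty$-structure, and compute its Maurer--Cartan elements and its twisted differential. In \S\ref{sec:dual} we construct the Koszul dual homotopy coproperad. In \S\ref{sec:model} we prove that its cobar construction is the minimal model and describe homotopy Yang--Baxter operators. In \S\ref{sec:proof} we deduce the $L_\infty$-identities and treat the simplex equations.

\smallskip
\noindent\textbf{Notations.} The ground field $\bfk$ is arbitrary, except that it has characteristic zero whenever $L_\infty$-algebras are discussed. Gradings are homological and the Koszul sign rule is in force. We write $[n]=\{1,\dots,n\}$, and $\omega_n$ for the permutation that reverses $n$ tensor factors.

\section{The $L_\infty$-algebra of the Yang--Baxter equation}\label{sec:linf}

We first describe the $L_\infty$-algebra and check that it has the required Maurer--Cartan elements and differential. The $L_\infty$-identities are proved in \S\ref{sec:proof}.

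\subsection{Yang--Baxter operators and their cohomology}\

Let $R$ be a Yang--Baxter operator on an ungraded space $V$, and put $C^n=\End(V^{\ot n})$ for $n\geqslant1$. For $f\in C^{n-1}$, let $f_{\hat\imath}\in C^n$ be $f$ acting on all factors but the $i$-th. Define
\begin{equation}\label{eq:delta}
\begin{split}
\delta f=\sum_{i=1}^n(-1)^{i-1}\big(&R_{i-1,i}\cdots R_{1,i}\ f_{\hat\imath}\ R_{i,n}\cdots R_{i,i+1}\\
&-R_{i,i+1}\cdots R_{i,n}\ f_{\hat\imath}\ R_{1,i}\cdots R_{i-1,i}\big).
\end{split}
\end{equation}

For invertible $R$ this is Eisermann's complex \cite{Ei1,Ei2}. Indeed, let $\sigma_j$ be $\sigma$ on the factors $j,j+1$, and let $\Delta_n\in C^n$ be the image of the half twist. Write $\omega_{n-1}f=\Delta_{n-1}g$. The first product in Eq.~\eqref{eq:delta}, multiplied by $\omega_n$, equals
\[(\sigma_{n+1-i}\cdots\sigma_{n-1})(\Delta_{n-1}g\ot1)(\sigma_{n-1}\cdots\sigma_i),\]
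and for $g=1$ this is $\Delta_n$. The second product is similar. Hence $\Delta_n^{-1}\omega_n\,\delta f$ is Eisermann's coboundary
\[
\sum_{i=1}^n(-1)^{i-1}\big(\alpha_i^{-1}(g\ot1)\alpha_i-\beta_i^{-1}(1\ot g)\beta_i\big),
\]
where $\alpha_i=\sigma_{n-1}\cdots\sigma_i$ and $\beta_i=\sigma_1\cdots\sigma_{i-1}$.

\subsection{Brackets from rigid arrangements}\label{ss:brackets}\

Fix $d\geqslant2$. The Yang--Baxter equation is the case $d=2$, and larger $d$ will be used only in \S\ref{ss:simplex}.

Let $K$ be the field of rational functions over $\mathbb Q$ in variables $a_{r,i}$, where $1\leqslant r\leqslant d$ and $i\geqslant1$. Order the variables lexicographically by $(r,i)$. Order monomials lexicographically, starting from the largest variable, and call a polynomial positive if its leading coefficient is positive. Then $K$ is an ordered field with the following two properties.
\begin{itemize}
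\item[(K1)] All minors of the matrix $(a_{r,i})$ are positive, since the diagonal term leads.
\item[(K2)] A strictly increasing map $\phi$ of the positive integers induces an embedding of ordered fields $K\to K$, $a_{r,i}\mapsto a_{r,\phi(i)}$.
\end{itemize}
For given $n$, the constructions below depend on the signs of finitely many polynomials. So in computations one may replace the variables by sufficiently rapidly increasing integers.

Let $a_i\in K^d$ be the $i$-th column. A vector $c\in K^n$ defines an \textbf{arrangement} of the $n$ hyperplanes $\la a_i,x\ra=c_i$. A \textbf{point} of $c$ is a subset $P\subseteq[n]$ with $|P|\geqslant d$ which is the set of all hyperplanes through some $x_P\in K^d$. By (K1), $x_P$ is unique, and each $d$-subset lies in exactly one point. The \textbf{time} of $P$ is the last coordinate of $x_P$.

A \textbf{strand} is a $(d-1)$-subset of $[n]$, and $P$ lies on the strands that it contains. A list $P_1,\dots,P_k$ of all the points is \textbf{admissible} if, of two points on a common strand, the later one comes first. For $d=2$ we can rescale and write the arrangement as the lines $y+t_ix=c_i$, with $t_1<t_2<\cdots$. Then $x$ is the time and the strands are the lines.

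For $|P|\geqslant d$ let $N_P\subseteq K^P$ be the kernel of $e_i\mapsto a_i$. It has dimension $|P|-d$. Call a basis $(\nu_1,\dots,\nu_{|P|-d})$ of $N_P$ positive if
\[\det(\nu_1,\dots,\nu_{|P|-d},e_{i_1},\dots,e_{i_d})>0\quad\text{for }i_1<\dots<i_d\text{ in }P.\]
By (K1) the choice of $i_1,\dots,i_d$ is irrelevant. For $T=\{i_0<\dots<i_d\}$, let $D_s>0$ be the determinant of the columns in $T\setminus i_s$, and put
\[z_T=\sum_{s=0}^d(-1)^sD_se_{i_s}\in N_T.\]
Two arrangements are \textbf{equivalent} if each $\la z_T,c\ra$ has the same sign for both.

\begin{defn}
An arrangement $c\in K^n$ is \textbf{rigid} if
\[\sum_P(|P|-d)=n-d-1,\]
the sum being over its points. Given an admissible list $P_1,\dots,P_k$, choose $\nu\in N_{[n]}$ with $\la\nu,c\ra>0$, and follow it by positive bases of $N_{P_1},\dots,N_{P_k}$. Let $\varepsilon(c)=\pm1$ be the orientation of the resulting basis of $N_{[n]}$.
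\end{defn}

For a graded space $V$ and $n\geqslant d-1$, let $V_n$ be the tensor product of copies of $V$ indexed by the strands of $[n]$, in lexicographic order. Thus $V_{d-1}=V$, and $V_n=V^{\ot n}$ if $d=2$. Consider a family $f=(f_n)$, with $f_n\in\End(V_n)$ of degree $n-d$. Write $f_P$ for $f_{|P|}$ acting on the strands in $P$, and put
\begin{equation}\label{eq:Phi}
\Phi_n(f)=\sum_{c}\varepsilon(c)\,f_{P_1}f_{P_2}\cdots f_{P_k}.
\end{equation}
The sum runs over the equivalence classes of rigid arrangements in $K^n$, so $\Phi_d=0$. We show in \S\ref{ss:faces} that $\varepsilon(c)$ is defined and that each summand is independent of the choices.

\begin{exam}\label{ex:pencil}
Let $d=2$ and $c=\pm e_i$. All lines but the $i$-th pass through the origin, so $c$ is rigid. Expanding a determinant along its $i$-th row gives $\varepsilon(c)=\pm(-1)^{i-1}$. Line $i$ meets line $j$ at time $\pm1/(t_i-t_j)$. So, with $R=f_2$, these two \textbf{near-pencils} contribute exactly the $i$-th summand of $\delta f_{n-1}$ in Eq.~\eqref{eq:delta}.

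For $n=3$ there are only two classes, those of $\pm e_1$. For $n\geqslant4$ the $2n$ near-pencils are pairwise inequivalent, and they represent all arrangements with a point of size $n-1$. Hence
\[\Phi_3(f)=R_{23}R_{13}R_{12}-R_{12}R_{13}R_{23},\qquad \Phi_4(f)=\delta f_3.\]
For $n=5$ there are ten near-pencils and thirty classes with two triple points.
\end{exam}

We use the shifted convention for $L_\infty$-algebras. The brackets $l_k$ are graded symmetric of degree $-1$, and Maurer--Cartan elements have degree $0$. Let
\[\fC(V)=\prod_{n\geqslant d-1}\End(V_n),\]
where an endomorphism of $V_n$ of degree $p$ is placed in degree $p-n+d$. The elements of degree zero are the families $f$ above. Let $\theta$ denote the sum of the actions of $f_{d-1}\in\End(V)$ on the factors of a tensor power of $V$, and set
\begin{equation}\label{eq:Q}
Q_{d-1}(f)=-f_{d-1}^2,\qquad Q_n(f)=\Phi_n(f)-[\theta,f_n]\quad(n\geqslant d).
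\end{equation}
Define the brackets by polarization: we require
\[\sum_{k}\frac1{k!}\,l_k(f,\dots,f)=Q(f)\]
for all $f$ of degree zero with coefficients in any graded commutative algebra. So, apart from the quadratic terms involving $f_{d-1}$, the bracket $l_k$ sums over the rigid arrangements with $k$ points, and over all ways to place its $k$ arguments at points of matching size.

\begin{thm}\label{thm:linf}
For every graded space $V$, the brackets $l_k$ make $\fC(V)$ an $L_\infty$-algebra.
\end{thm}

The proof is given in \S\ref{ss:proof}. Each component of $Q$ is a polynomial, so the sums that occur in twisting are finite in each component.

\subsection{Yang--Baxter operators as Maurer--Cartan elements}\

\begin{prop}\label{prop:mc}
Let $d=2$ and let $V$ be ungraded. The Maurer--Cartan elements of $\fC(V)$ are the Yang--Baxter operators on $V$. The differential of $\fC(V)$ twisted by such an $R$ is $\delta$ on $C^n$ for $n\geqslant2$, and $-\delta$ on $C^1$.
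\end{prop}

\begin{proof}
An element of degree zero has a single component $f_2=R$. For $n\geqslant4$, every rigid arrangement has a point of size at least three, so $Q_n(R)=0$. The equation $Q_3(R)=0$ is Eq.~\eqref{eq:yb}.

The twisted differential is the linearization of $Q$ at $R$. On $C^{n-1}$ with $n\geqslant4$, only arrangements with one point of size $n-1$ and all other points double contribute. Such an arrangement is rigid only if it has $n$ lines, so Example~\ref{ex:pencil} gives $\delta$. On $C^2$, linearizing $\Phi_3$ gives the six terms of $\delta$. For $f\in C^1$ we get $-[f\ot1+1\ot f,R]=-\delta f$.
\end{proof}

The same computation applies with coefficients in the maximal ideal of a local Artinian algebra. Thus the Maurer--Cartan elements of the twisted algebra are the deformations of $R$, and $C^1$ acts on them by infinitesimal conjugation.

\section{The Koszul dual homotopy coproperad}\label{sec:dual}

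We now identify Eq.~\eqref{eq:Phi} with the boundary of a polytope whose faces are products of smaller polytopes of the same family.

\subsection{Faces of the fiber zonotope}\label{ss:faces}\

\begin{lem}\label{lem:time}
Let $T=\{i_0<\dots<i_d\}$, and let $x^{(s)}$ be the intersection of the hyperplanes in $T\setminus i_s$. For $s<s'$, the last coordinate of $x^{(s)}-x^{(s')}$ has the sign of $(-1)^d\la z_T,c\ra$. Moreover, $\la z_T,c\ra=0$ if and only if $T$ is contained in a point.
\end{lem}

\begin{proof}
Let $S=T\setminus\{i_s,i_{s'}\}$, and define $n_S\in K^d$ by $\la y,n_S\ra=\det((a_i)_{i\in S},y)$. By (K1) its last coordinate is positive. We have $x^{(s)}-x^{(s')}=\kappa\, n_S$ for some $\kappa\in K$, and $\la a_{i_s},n_S\ra=(-1)^{d-1-s}D_{s'}$. Since $z_T\in N_T$,
\[\la z_T,c\ra=(-1)^sD_s\big(c_{i_s}-\la a_{i_s},x^{(s)}\ra\big)=(-1)^d\kappa D_sD_{s'}.\]
Both assertions follow.
\end{proof}

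So the class of $c$ determines, and is determined by, its points together with their order on each strand.

The next lemma is essentially contained in Athanasiadis's proof \cite{At} of a conjecture of Bayer and Brandt \cite{BB}. We give a short direct argument.

\begin{lem}\label{lem:indep}
For every $c\in K^n$, the sum of the spaces $N_P$ over the points of $c$ is direct.
\end{lem}

\begin{proof}
Suppose that $\sum_P\nu_P=0$ with $\nu_P\in N_P\subseteq K^n$. Let $\mathsf D=\partial/\partial a_{r,j}$, acting on vectors entrywise. Apply $\mathsf D$ to the equations $\la a_i,x_P\ra=c_i$ for $i\in P$, multiply by $(\nu_P)_i$ and sum over $i$. Because $\sum_i(\nu_P)_ia_i=0$, this gives
\[(x_P)_r\,(\nu_P)_j=\la\nu_P,\mathsf Dc\ra.\]
Summing over $P$, and letting $j$ vary, we obtain $\sum_P(x_P)_r\,\nu_P=0$. This is a relation of the same kind, so the argument can be repeated. Hence $\sum_Pq(x_P)\nu_P=0$ for every polynomial $q$ on $K^d$. The $x_P$ are distinct, so every $\nu_P$ is zero.
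\end{proof}

For $|P|\geqslant d$ define the zonotope
\[Z_P=\sum_{T\subseteq P,\ |T|=d+1}[-z_T,z_T]\ \subseteq N_P.\]
It spans $N_P$, and we orient it by the positive bases. By (K2), $Z_P$ arises from $Z_{[|P|]}$ by an extension of ordered fields. Such an extension preserves the solvability of linear inequalities and the signs of determinants. Therefore the increasing bijection $[|P|]\to P$ identifies the faces of the two polytopes, their incidence signs, and the points and strand orders of the corresponding arrangements.

\begin{prop}\label{prop:faces}
Let $F_c$ be the face of $Z_{[n]}$ on which $\la-,c\ra$ is maximal. Then $c\mapsto F_c$ is a bijection from classes of arrangements to nonempty faces, and addition gives an isomorphism
\[Z_{P_1}\times\dots\times Z_{P_k}\cong F_c\]
up to translation. In particular, the facets correspond to the rigid arrangements.
\end{prop}

\begin{proof}
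The face $F_c$ is the sum of the vectors $\mathrm{sgn}\la z_T,c\ra\,z_T$ and of the segments $[-z_T,z_T]$ with $\la z_T,c\ra=0$. As for any zonotope, it determines these signs. By Lemma~\ref{lem:time}, the segments add up to $\sum_PZ_P$. By Lemma~\ref{lem:indep}, this sum is a product, of dimension $\sum_P(|P|-d)$.
\end{proof}

An admissible list orients $F_c$ as a product. For rigid $c$, the sign $\varepsilon(c)$ is the incidence sign of this oriented facet, with the outward vector placed first.

Two admissible lists differ by exchanges of adjacent points $P,P'$ without a common strand. Such an exchange multiplies both the orientation and the product $f_{P_1}\cdots f_{P_k}$ by $(-1)^{(|P|-d)(|P'|-d)}$. Hence Eq.~\eqref{eq:Phi} is well defined.

\subsection{The decomposition maps}\

Let $\cM$ be the free graded PROP on generators $\xi_n$, $n\geqslant d$, with no symmetry imposed. The generator $\xi_n$ has degree $n-d$, and it has one input and one output for each strand of $[n]$. Let $\partial$ be the derivation with
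\begin{equation}\label{eq:diff}
\partial\xi_n=\Phi_n(\xi).
\end{equation}
The graph of $\xi_{P_1}\cdots\xi_{P_k}$ records the points and their order on each strand. So different facets give different monomials, and no cancellation occurs in Eq.~\eqref{eq:diff}.

\begin{prop}\label{prop:square}
We have $\partial^2=0$.
\end{prop}

\begin{proof}
Define a linear map $\Theta$ from the cellular chains of $Z_{[n]}$ to $\cM$. It sends $F_c$, oriented by an admissible list, to $\xi_{P_1}\cdots\xi_{P_k}$. It suffices to show that $\Theta$ commutes with $\partial$, since then $\partial^2\xi_n=\Theta(\partial^2Z_{[n]})=0$.

A facet of $F_c$ is obtained by replacing one factor $Z_{P_j}$ by one of its facets $F'$. Its incidence sign is that of $F'$ times $(-1)^{\sum_{i<j}(|P_i|-d)}$. Choose $\chi\in K^n$ whose maximum on $F_c$ is attained exactly on this facet. The facet is then $F_{c+\epsilon\chi}$ for small $\epsilon>0$.

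The points of $c+\epsilon\chi$ lie at $x_P+\epsilon x'$, where $P$ is a point of $c$ and $x'$ is the position of a point of the arrangement $\chi|_P$. For $P\neq P_j$, the functional $\chi$ vanishes on $N_P$, so $\chi|_P$ has the single point $P$. The arrangement $\chi|_{P_j}$ represents $F'$. Hence an admissible list for $c+\epsilon\chi$ is obtained by substituting one for $F'$ in place of $P_j$.

By the identification of $Z_{P_j}$ with $Z_{[|P_j|]}$, the sum over all $F'$ replaces $\xi_{P_j}$ by $\partial\xi_{P_j}$. Summing over $j$ gives the Leibniz formula for $\partial\Theta(F_c)$.
\end{proof}

For $d=2$ the graphs in Eq.~\eqref{eq:diff} are connected, as any two lines meet. A differential on a free properad is the same as a homotopy coproperad structure on the suspended generators \cite{MV}.

\begin{defn}
For $d=2$, the \textbf{Koszul dual homotopy coproperad} of the Yang--Baxter equation is spanned by the suspensions of the $\xi_n$, with the structure given by Eq.~\eqref{eq:diff}. It has one decomposition map for each class of rigid line arrangements.
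\end{defn}

\section{The PROP of homotopy Yang--Baxter operators and its acyclicity}\label{sec:model}

Throughout this section $d=2$. Let $\YB$ be the PROP generated by $R$ subject to Eq.~\eqref{eq:yb}, and let ${}_\lambda\YB$ be the PROP generated by $r$ subject to Eq.~\eqref{eq:ybw}.

\subsection{The cobar construction, with and without weight}\

We write $\YB_\infty=(\cM,\partial)$. To introduce the weight, put $\xi_2=1+\lambda r_2$ and $\xi_n=\lambda^{n-1}r_n$ for $n\geqslant3$.

\begin{prop}\label{prop:weight}
In these generators the differential is
\begin{equation}\label{eq:diffw}
\partial r_n=\sum_c\varepsilon(c)\sum_U\lambda^{|U|-2}\prod_{P\in U}r_P.
\end{equation}
Here $c$ runs over the rigid classes, and $U$ runs over the sets of at least two points of $c$ that include all points of size at least three. The product is taken in the admissible order. Eq.~\eqref{eq:diffw} defines a dg PROP ${}_\lambda\YB_\infty$ for every $\lambda\in\bfk$.
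\end{prop}

\begin{proof}
Expand each factor $\xi_2$. By rigidity, $\sum_{P\in U}(|P|-1)=n-3+|U|$, which gives the exponent of $\lambda$. Terms with $|U|\leqslant1$ come only from near-pencils, and they cancel between $e_i$ and $-e_i$ by Example~\ref{ex:pencil}. The identity $\partial^2=0$ holds over $\mathbb Z[\lambda^{\pm1}]$, hence over $\mathbb Z[\lambda]$.
\end{proof}

For $\lambda=0$ only the quadratic terms survive. For $\lambda\neq0$ we have ${}_\lambda\YB_\infty\cong\YB_\infty$.

\subsection{The minimal model}\

By a \textbf{minimal model} of a PROP we mean a quasi-isomorphism onto it from a dg PROP that is free as a graded PROP, in which the differential of each generator is a sum of products of at least two generators of smaller arity. Our main result is the following.

\begin{thm}\label{thm:model}
The dg PROP $\YB_\infty$ is a minimal model of $\YB$. For $\lambda\neq0$, the dg PROP ${}_\lambda\YB_\infty$ is a minimal model of ${}_\lambda\YB$.
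\end{thm}

The condition on the differential is visible in Eqs.~\eqref{eq:diff} and~\eqref{eq:diffw}. The formula for $\Phi_3$ gives $H_0(\YB_\infty)=\YB$. It remains to show that the higher homology vanishes, which occupies the rest of this subsection.

Replace the generators by $s_k=\omega_k\xi_k$. In an arrangement of $n$ lines, number the lines at each time by their height. Initially their order is $1,\dots,n$. Just before a point $P$, its lines occupy an interval $I$ of positions, in increasing order, and passing the point reverses them. Hence
\begin{equation}\label{eq:braid}
\omega_n\,\xi_{P_1}\cdots\xi_{P_k}=s_{I_1}\cdots s_{I_k}.
\end{equation}
Any two lines cross exactly once. So the half twists on $I_1,\dots,I_k$ multiply to the half twist on $[n]$ in the positive braid monoid.

All monomials of $\cM$ have equally many inputs and outputs. Fix this number $n$. A \textbf{path} is a sequence $w=(w_1,\dots,w_k)$ of $k=|w|\geqslant2$ distinct elements of $[n]$. Let the \textbf{letter} $s_w$ be $s_k$ acting on the factors $w_1,\dots,w_k$. Following each input through a monomial shows that
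\[\cM(n,n)\cong\cA\ot\bfk[S_n]\]
as complexes. Here $\cA$ is the graded algebra generated by the letters, subject only to the graded commutation of $s_w$ and $s_v$ for disjoint $w$ and $v$. By Eq.~\eqref{eq:braid}, $\cA$ is closed under $\partial$.

We have $H_0(\cA)=\bfk[G]$, where $G$ is the monoid with generators $u_{ij}$, $i\neq j$, and relations
\[u_{ij}u_{kl}=u_{kl}u_{ij},\qquad u_{ij}u_{jk}u_{ij}=u_{jk}u_{ij}u_{jk},\]
in which different symbols denote different indices. This is an Artin monoid. The corresponding group is familiar from the theory of virtual braids \cite{GP}.

We use the following results of Brieskorn and Saito \cite{BrS}. An Artin monoid is cancellative. A set $T$ of generators has a common right multiple if and only if it is \textbf{spherical}, that is, generates a finite Coxeter group. In that case its least common right multiple is the lift $\Delta_T$ of the longest element.

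The relations preserve the length of a word and the set of generators occurring in it. So $\Delta_T$ determines $T$, and the submonoid generated by any $T$ is the Artin monoid of $T$ and contains all factors of its elements.

Regard $u_{ij}$ as an arrow $i\to j$. Two distinct arrows with the same source, with the same target, or opposite to each other generate an infinite dihedral group. A longer directed cycle gives an affine group of type $A$. So the spherical sets are exactly the sets of arrows of families of pairwise disjoint paths.

Write $\Delta_w$ for the element $\Delta_T$ attached to a single path $w$. By the remark after Eq.~\eqref{eq:braid}, giving $s_w$ the degree $\Delta_w$ makes $\cA$ a $G$-graded dg algebra:
\[\cA=\bigoplus_{g\in G}\cA(g).\]
Each $\cA(g)$ is finite dimensional. We must show that the projection $\rho:\cA\to\bfk[G]$ is a quasi-isomorphism in each degree $g$.

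\begin{lem}\label{lem:contract}
Let $L$ be a finite nonempty set. A complex with basis the subsets $U\subseteq L$, and with differential of the form $\partial U=\sum_{t\in U}\pm(U\setminus t)$, is contractible.
\end{lem}

\begin{proof}
Fix $t_0\in L$. If $t_0\in U$, put $H(U)=0$. Otherwise put $H(U)=\pm(U\cup t_0)$, with the sign for which $\partial H(U)=U+y$, where $y$ involves only sets containing $t_0$. In the second case, the terms without $t_0$ in the equation $\partial^2H(U)=0$ give $y=-H\partial U$. In the first case, $H\partial U=U$. So $\partial H+H\partial=\mathrm{Id}$.
\end{proof}

For $X=\cA$ or $X=\bfk[G]$, let $BX(g)$ be the part of degree $g$ of the reduced bar construction:
\[BX(g)=\bigoplus_{g=g_1\cdots g_p,\ g_i\neq1}X(g_1)[1]\ot\cdots\ot X(g_p)[1],\]
where $[1]$ raises degrees by one.

\begin{lem}\label{lem:bar}
For both algebras, $BX(g)$ is acyclic unless $g=\Delta_T$ with $T$ spherical. In that case its homology is $\bfk$, in degree $|T|$. If $g=\Delta_w$, then taking the coefficient of $s_w[1]$ is a quasi-isomorphism $B\cA(g)\to\bfk[|w|-1]$.
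\end{lem}

\begin{proof}
For $\bfk[G]$ we use Squier's resolution \cite{Sq}. Order the generators of $G$. Take the free right module on symbols $[T]$, for $T$ spherical, with
\[[T]\longmapsto\sum_j(-1)^{j-1}[T\setminus t_j]\,\Delta_{T\setminus t_j}^{-1}\Delta_T,\qquad T=\{t_1<t_2<\cdots\}.\]
Give $[T]h$ the degree $\Delta_Th$. By cancellation and the property of least common multiples, the basis elements of degree $g$ correspond to the subsets of the set of generators that left-divide $g$. By Lemma~\ref{lem:contract}, this complex resolves $\bfk$. Its differential vanishes after tensoring with $\bfk$, which proves the claim for $\bfk[G]$.

Next consider $\cA$ with the zero differential. Take graded commuting variables $x_w$ of degree $|w|-1$. Let $E$ be the span of the products $x_U=\prod_{w\in U}x_w$, where $U$ is a family of pairwise disjoint paths. On $E\ot\cA$ consider the Koszul differential
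\[\sum_w\frac{\partial}{\partial x_w}\ot s_w,\]
with $s_w$ acting by left multiplication. The summands are odd. They anticommute for disjoint paths, and their products vanish for paths that meet. So the square is zero.

This complex splits according to the monomial $m=\pm(\prod_{w\in U}s_w)h$ attached to $x_U\ot h$. The basis elements belonging to $m$ correspond to the subsets of the set of letters that can be commuted to the front of $m$. By Lemma~\ref{lem:contract} we again have a resolution of $\bfk$, whose differential vanishes after tensoring with $\bfk$. So the bar homology has the basis $x_U$. If $T$ is the set of arrows of $U$, then $x_U$ has homological degree $|T|$ and $G$-degree $\Delta_T$, and it involves $|U|$ letters.

Now restore $\partial$, which increases the number of letters. Filter $B\cA(g)$ by that number. The filtration is finite, and by the last paragraph the associated graded complex has homology of dimension at most one. This proves the claim for $\cA$. For $g=\Delta_w$, the subcomplex with at least two letters is acyclic, and the quotient is spanned by $s_w[1]$.
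\end{proof}

\begin{lem}\label{lem:nocycle}
If $|w|=k\geqslant3$, then $s_w$ has coefficient zero in every cycle of $\cA(\Delta_w)$.
\end{lem}

\begin{proof}
Let $m\neq s_w$ be a monomial in $\cA(\Delta_w)$ of degree $k-2$. Its letters are proper consecutive subpaths of $w$. The corresponding reversals multiply to $\omega_k$, and their lengths add up to $\binom k2$. So $m$ is a diagram of $k$ wires in which any two wires cross exactly once.

Suppose that a letter of $m$ involves $k-1$ wires. Every other letter shares at most one wire with it, and so involves exactly two wires. Then $m$ has degree $k-3$, a contradiction. Hence all letters of $m$, and so all letters of $\partial m$, involve at most $k-2$ wires.

On the other hand, a near-pencil contributes to $\partial s_w$, with coefficient $\pm1$, a monomial having a letter on $k-1$ wires. No $\partial m$ can cancel it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
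Let $J(g)$ be the kernel of the surjection $\rho:\cA(g)\to\bfk g$. We show by induction on the length of $g$ that $J(g)$ is acyclic. For length at most one it is zero.

Filter the bar constructions by the number $p$ of tensor factors. By induction, $B\rho$ is a surjective quasi-isomorphism on the graded pieces with $p\geqslant2$. So the inclusion of $J(g)[1]$ in the kernel of $B\rho$ is a quasi-isomorphism, and there is a long exact sequence
\[\cdots\to H_{j-1}(J(g))\to H_j(B\cA(g))\to H_j(B\bfk[G](g))\to H_{j-2}(J(g))\to\cdots.\]

If $g$ is not of the form $\Delta_T$, then both bar complexes are acyclic by Lemma~\ref{lem:bar}, and so is $J(g)$.

If $g=\Delta_T$ and $T$ consists of at least two disjoint paths, then $\cA(g)$ is the tensor product of the complexes $\cA(\Delta_w)$ of these paths. The claim follows by induction.

Finally, let $g=\Delta_w$ with $|w|=k\geqslant3$. Both bar complexes have one-dimensional homology, in degree $k-1$. Suppose that the map between these is zero. Then $H_{k-2}(J(g))$ maps onto $H_{k-1}(B\cA(g))$. By the last assertion of Lemma~\ref{lem:bar}, some cycle of $\cA(g)$ then contains $s_w$ with nonzero coefficient. This contradicts Lemma~\ref{lem:nocycle}. So the map is an isomorphism, and $J(g)$ is acyclic.
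\end{proof}

The complexes $\cA(g)$ are defined over $\mathbb Z$ and have finite rank, and the field $\bfk$ was arbitrary. So $\YB_\infty\to\YB$ is also a quasi-isomorphism over $\mathbb Z$, and over every commutative ring.

\subsection{Homotopy Yang--Baxter operators}\

\begin{defn}
A \textbf{homotopy Yang--Baxter operator} on a complex $(V,d_V)$ is a morphism of dg PROPs $\YB_\infty\to\End_V$. One \textbf{of weight $\lambda$} is a morphism ${}_\lambda\YB_\infty\to\End_V$.
\end{defn}

Explicitly, a homotopy Yang--Baxter operator is a family $R_n\in\End(V^{\ot n})$, $n\geqslant2$, of degree $n-2$, such that
\[[d_V,R_n]=\sum_c\varepsilon(c)\,R_{P_1}\cdots R_{P_k}.\]
Thus $R_2$ is a chain map, and it satisfies Eq.~\eqref{eq:yb} up to the homotopy $R_3$. The map $R_3$ satisfies the eight-term linear form of the tetrahedron equation up to the homotopy $R_4$. In particular, $H_*(V)$ carries an ordinary Yang--Baxter operator.

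\begin{cor}
The dg subalgebra of $\cA$ generated by the letters $s_{(i,i+1,\dots,j)}$ is a resolution of the algebra of the positive braid monoid $B_n^+$. A homotopy Yang--Baxter operator on $V$ makes this resolution act on $V^{\ot n}$, for every $n$.
\end{cor}

\begin{proof}
The elements $u_{i,i+1}$ generate a copy of $B_n^+$ in $G$ that contains all factors of its elements. So the subalgebra is $\bigoplus_{g\in B_n^+}\cA(g)$.
\end{proof}

\section{Deriving the $L_\infty$-algebra from the model}\label{sec:proof}

We return to arbitrary $d\geqslant2$.

\subsection{Proof of Theorem~\ref{thm:linf}}\label{ss:proof}\

The argument is the general one of \cite{Ma,MV}. Adjoin to $\cM$ a free generator $\xi_{d-1}$ of degree $-1$, with one input and one output. Let $\theta$ be the sum of its actions on the tensor factors, and define a derivation by $D\xi_n=Q_n(\xi)$.

Then $D\theta=-\theta^2$, and $Dx=\partial x-[\theta,x]$ for $x\in\cM$. By Proposition~\ref{prop:square},
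\[D^2x=-[\theta,\partial x]+[\theta^2,x]+[\theta,\partial x]-[\theta,[\theta,x]]=0.\]
Also $D^2\xi_{d-1}=\xi_{d-1}^3-\xi_{d-1}^3=0$.

Let $f$ be an element of $\fC(V)$ of degree zero, with coefficients in a graded commutative algebra. It defines a morphism of graded PROPs $\mathrm{ev}_f$, with $\xi_n\mapsto f_n$, and $Q_n(f)=\mathrm{ev}_f(D\xi_n)$. Adjoin a variable $\eta$ of degree $1$ with $\eta^2=0$. Since $D$ is a derivation,
\[\mathrm{ev}_{f+\eta Q(f)}=\mathrm{ev}_f+\eta\,\mathrm{ev}_f\circ D.\]
Evaluating on $D\xi_n$ gives $Q(f+\eta Q(f))=Q(f)$, that is,
\[\sum_{i,j}\frac1{i!\,j!}\,l_{j+1}\big(l_i(f,\dots,f),f,\dots,f\big)=0.\]
The polarizations of this identity are the generalized Jacobi identities. \qed

\medskip
For $d=2$ and graded $V$, Eq.~\eqref{eq:Q} shows that a Maurer--Cartan element is a differential $f_1$ on $V$ together with a homotopy Yang--Baxter operator on $(V,f_1)$.

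\subsection{The simplex equations}\label{ss:simplex}\

Let $R\in\End(V^{\ot d})$. For $i\in[d+1]$, write $R_{\hat\imath}\in\End(V_{d+1})$ for $R$ acting on the $d$ strands that do not contain $i$. The \textbf{$d$-simplex equation} is
\[R_{\hat1}R_{\hat2}\cdots R_{\widehat{d+1}}=R_{\widehat{d+1}}\cdots R_{\hat2}R_{\hat1}.\]

\begin{prop}
For every $d\geqslant2$ and every ungraded space $V$, the Maurer--Cartan elements of the $L_\infty$-algebra $\fC(V)$ are the solutions of the $d$-simplex equation.
\end{prop}

\begin{proof}
An element of degree zero has the single component $f_d=R$. For $n\geqslant d+2$, a rigid arrangement has a point of size greater than $d$, so $Q_n(R)=0$. The polytope $Z_{[d+1]}$ is a segment, and its two endpoints have opposite incidence signs. By Lemma~\ref{lem:time}, they give the two sides of the equation.
\end{proof}

Thus each solution has an explicit $L_\infty$-algebra controlling its deformations, obtained by twisting. For $d\geqslant3$ we do not know whether $(\cM,\partial)$ is a resolution. The proof of Theorem~\ref{thm:model} uses least common multiples in an Artin monoid, and we have no substitute for these.

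\end{document}
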